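\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gr}{\textsc{Grundy Coloring}\xspace}
\newcommand{\pgr}{\textsc{Partial Grundy Coloring}\xspace}
\newcommand{\bchr}{\textsc{$b$-Chromatic Core}\xspace}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\defparproblem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} #3\\ \textbf{Input:} #2\\ \textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Half-Graphs Draw the Line for Grundy Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
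\gr asks whether some vertex ordering makes the first-fit heuristic use at least $k$ colors. Aboulker, Bonnet, Kim and Sikora used half-graphs to prove that this problem and \bchr are W[1]-hard parameterized by $k$. They asked what happens when a half-graph is excluded.

We answer this question as part of a complete dichotomy. For every graph $H$, both problems are fixed-parameter tractable on graphs with no induced $H$ if $H$ is an induced subgraph of a half-graph, and both are W[1]-complete otherwise. The algorithms run in time $f(k,|V(H)|)\,n^3$. The lower bounds hold on $(2K_2,C_5)$-free graphs and on bipartite graphs.

For \gr we also determine, for every $H$, the classical and the kernelization complexity. Under the standard assumptions, the problem is polynomial-time solvable exactly when $H$ is an induced subgraph of $P_4$, and it has a polynomial kernel exactly when $H$ is an induced subgraph of $P_4+sK_1$ for some $s$.
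\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{first-fit} heuristic scans the vertices of a graph $G$ and gives each of them the least positive integer not yet used in its neighborhood. The number of colors depends on the scanning order, and its maximum is the \emph{Grundy number} $\Gamma(G)$. The problem \gr is to decide whether $\Gamma(G)\geqslant k$.

On graphs with no induced $P_4$, the Grundy number equals the clique number~\cite{CS79}. Computing it is NP-hard on bipartite graphs~\cite{HS13}, on their complements~\cite{Z05} and on chordal graphs~\cite{S12}. Zaker~\cite{Z06} showed that $\Gamma(G)\geqslant k$ is always certified by at most $2^{k-1}$ vertices, so the problem is polynomial for each fixed $k$. Bonnet, Foucaud, Kim and Sikora~\cite{BFKS18} gave fixed-parameter (FPT) algorithms for chordal graphs, claw-free graphs and graphs excluding a minor. The general case was settled by Aboulker, Bonnet, Kim and Sikora~\cite{ABKS}, who proved that \gr is W[1]-complete.

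Two related problems were studied in~\cite{ABKS}. A \emph{$b$-coloring} is a proper coloring in which each color class has a vertex that sees all the other colors. \bchr asks for an induced subgraph having a $b$-coloring with $k$ colors~\cite{EGT16,PPS17}; it was also shown to be W[1]-complete. \pgr is the variant in which that vertex only has to see the smaller colors. Both were shown to be FPT on graphs with no $K_{t,t}$ subgraph.

Both hardness proofs of~\cite{ABKS} transmit information through large \emph{half-graphs}, and that paper ends its introduction by asking where tractability stops. Agrawal, Lokshtanov, Panolan, Saurabh and Verma~\cite{ALPSV} answered two of its questions: \pgr is FPT on all graphs, and \gr is FPT on graphs with no $K_{t,t}$ subgraph. The remaining question is whether \gr and \bchr become FPT when a half-graph is excluded. For \textsc{Independent Set}, \textsc{Clique} and \textsc{Dominating Set}, the corresponding answer is negative, by work of Dreier, M\"ahlmann and Siebertz~\cite{DMS26}.

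\medskip
\noindent\textbf{Our contribution: excluding a half-graph is enough.}
We solve \gr and \bchr in time $f(k,t)\,n^3$ on graphs with no induced half-graph of height $t$ (Theorem~\ref{thm:fpt}). Chordal graphs, claw-free graphs, proper minor-closed classes and graphs with no $K_{t,t}$ subgraph all exclude a half-graph. So this one algorithm establishes tractability for all the classes listed above.

What distinguishes our problems from those of~\cite{DMS26} is that a large crown (a biclique minus a perfect matching) is itself a solution. Once crowns, half-graphs and cliques are gone, so are the long \emph{semi-ladders} of Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST19}. We show that small representative families of partial solutions can then be computed. Dynamic programming with representative families was already the approach of~\cite{ALPSV} for biclique-free graphs.

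\medskip
\noindent\textbf{Our contribution: no other single exclusion helps.}
A graph is \emph{$H$-free} if it has no induced copy of $H$. We prove that both problems are W[1]-hard on $(2K_2,C_5)$-free graphs and on bipartite graphs. The graphs with no induced $2K_2$, $C_5$ or $K_3$ are exactly the induced subgraphs of half-graphs. This gives our main result (Theorem~\ref{thm:main}):
\begin{quote}
\emph{On $H$-free graphs, \gr and \bchr are FPT if $H$ is an induced subgraph of a half-graph, and W[1]-complete otherwise.}
\end{quote}
With a new kernel, we refine this into the following classification (Theorem~\ref{thm:levels}). The first line that applies to $H$ is the relevant one, and the kernel lower bound assumes $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.
\begin{center}
\begin{tabular}{ll}
\hline
$H$ is an induced subgraph of & \gr on $H$-free graphs\\
\hline
$P_4$ & polynomial time~\cite{CS79}\\
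$P_4+sK_1$ for some $s$ & NP-complete, polynomial kernel\\
a half-graph & NP-complete, FPT, no polynomial kernel\\
none of the above & NP-complete, W[1]-complete\\
\hline
\end{tabular}
\end{center}
Classifications for $H$-free graphs were recently obtained for the classical complexity of the $b$-chromatic number by Ahn et al.~\cite{A26}, and for the parameterized complexity of \textsc{List $k$-Coloring} by Rz\k{a}\.zewski~\cite{R26}.

\medskip
\noindent\textbf{Limits and further questions.}
The same dividing line holds for subgraph-closed classes and, in the case of \gr, for finite families of forbidden 2-connected graphs (Corollary~\ref{cor:classes}). It does not hold for all finite families. For instance, chain graphs contain all half-graphs, yet their Grundy number is at most~3. We leave general finite families open, as well as the kernelization complexity of \bchr on $H$-free graphs.

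\medskip
\noindent\textbf{Organization of the rest of the paper.}
Section~\ref{sec:prelim} contains the definitions and the problem from which we reduce. Sections~\ref{sec:dense} and~\ref{sec:bip} prove hardness on $(2K_2,C_5)$-free graphs and on bipartite graphs. Section~\ref{sec:tract} gives the algorithm and the kernel. Section~\ref{sec:class} derives the classifications.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Two vertex sets are \emph{anticomplete} if no edge joins them; they may intersect. Two vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. They are \emph{true} twins if they are also adjacent. See~\cite{C15} for parameterized complexity and kernels.

\subsection{Half-graphs, crowns and semi-ladders}

The \emph{half-graph} $H_{t,t}$ has vertices $a_1,\dots,a_t,b_1,\dots,b_t$ and edges $a_ib_j$ for $i<j$. The \emph{crown} of height $t$ has the same vertices and edges $a_ib_j$ for $i\neq j$. A \emph{chain graph} is a bipartite graph in which the neighborhoods of the vertices of one side are totally ordered by inclusion. The next lemma is folklore.

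\begin{lemma}\label{lem:chain}
For a graph $H$ on $t$ vertices, the following are equivalent: (a) $H$ has no induced $K_3$, $C_5$ or $2K_2$; (b) $H$ is a chain graph; (c) $H$ is an induced subgraph of $H_{t,t}$; (d) $H$ is an induced subgraph of a half-graph.
\end{lemma}
\begin{proof}
Assume (a). Induced cycles of length at least 6 contain an induced $2K_2$, so $H$ is bipartite. Two vertices of one side with incomparable neighborhoods would give an induced $2K_2$. This proves (b).

Assume (b), with sides $A$ and $B$. List $A$ by non-increasing neighborhoods. Insert each $b\in B$ right after its last neighbor, or at the front if it has none. Now $a\in A$ and $b\in B$ are adjacent exactly when $a$ precedes $b$. Mapping the $r$-th vertex to $a_r$ or $b_r$, according to its side, proves (c).

Clearly (c) implies (d), and (d) implies (a) because half-graphs are bipartite and $2K_2$-free.
\end{proof}

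A \emph{semi-ladder of length $L$} is a sequence of pairs of vertices $(a_1,b_1),\dots,(a_L,b_L)$ such that $a_ib_i$ is not an edge for any $i$, and $a_ib_j$ is an edge whenever $i<j$. We allow $a_i=b_i$.

\begin{lemma}\label{lem:crown}
Let $k,t\geqslant2$, and let $G$ be $H_{t,t}$-free and $k$-colorable. If $G$ has a semi-ladder of length $k^{t+1}$, then it has an induced crown of height $k$.
\end{lemma}
\begin{proof}
Keep $k^{t-1}$ pairs in which all the $a_i$ have one color and all the $b_i$ have one color. The two colors differ, as $a_ib_j$ is an edge for $i<j$. By the definition of a semi-ladder, the $a_i$ are pairwise distinct, and so are the $b_i$. Call $i<j$ \emph{linked} if $a_jb_i$ is an edge. Since $\binom{k+t-2}{t-1}\leqslant k^{t-1}$, Ramsey's theorem gives $k$ pairwise linked indices or $t$ pairwise unlinked ones. The former induce a crown and the latter induce $H_{t,t}$.
\end{proof}

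\subsection{Grundy coloring and $b$-Chromatic Core}

A \emph{Grundy coloring} is a proper coloring by positive integers in which every vertex of color $c$ has neighbors of all colors $1,\dots,c-1$. These are exactly the outputs of first-fit. A Grundy coloring of an induced subgraph extends to the whole graph, by running first-fit on the other vertices.

\defparproblem{\gr}{A graph $G$ and a positive integer $k$.}{$k$}{Does $G$ have a Grundy coloring with at least $k$ colors?}

In a $b$-coloring we fix, in each color class, one vertex having a neighbor in every other class, and call it the \emph{center} of the class. Let $\Gamma_b(G)$ be the largest number of colors in a $b$-coloring of an induced subgraph of $G$. Deleting a class from a $b$-coloring leaves a $b$-coloring, so the next problem asks whether $\Gamma_b(G)\geqslant k$.

\defparproblem{\bchr}{A graph $G$ and a positive integer $k$.}{$k$}{Does some induced subgraph of $G$ have a $b$-coloring with $k$ colors?}

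Both problems belong to NP, and to W[1] by~\cite{ABKS}. In a crown of height $k$, giving color $i$ to $a_i$ and $b_i$ yields both a Grundy coloring and a $b$-coloring. So a graph containing this crown as an induced subgraph is a yes-instance of both problems.

We describe the \emph{binomial tree} $T_k$ as follows. Its vertices are the strictly decreasing sequences of positive integers that start with $k$. The root is $(k)$, and the parent of a sequence is obtained by deleting its last term. This last term is the \emph{rank} of the vertex. A vertex of rank $r$ has one child of each rank in $[r-1]$, and its subtree is a copy of $T_r$. The tree has $2^{k-1}$ vertices, and coloring by rank is a Grundy coloring.

\subsection{A W[1]-hard system of inequalities}

A \emph{network} consists of an oriented graph $R$, whose vertices and edges we call \emph{nodes} and \emph{arcs}, and of pairwise disjoint non-empty \emph{domains} $D_i$ for $i\in V(R)$. Each $x\in D_i$ has an integer \emph{value} $x[e]$ for each arc $e$ incident with $i$. A \emph{solution} is a choice of $x_i\in D_i$ for all $i$ such that
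\[
x_i[e]\geqslant x_j[e]\qquad\text{for every arc }e=(i,j).
\]
We write $e=ij$ when the direction is irrelevant. The \emph{degree} $\deg(i)$ is the number of arcs incident with $i$. Networks are in the spirit of \textsc{Grid Tiling with $\leqslant$}~\cite{MS14}. As in~\cite{ABKS}, we obtain equalities from cycles of inequalities.

\begin{lemma}\label{lem:network}
There is a polynomial-time reduction from \textsc{Clique} with parameter $\kappa$ to the existence of a solution in a network with $O(\kappa^2)$ nodes and arcs, such that:
\begin{enumerate}
\item[(N1)] the underlying graph of $R$ is simple and bipartite, of girth at least $6$;
\item[(N2)] every node has an outgoing arc and has degree at least $2$;
\item[(N3)] every solution satisfies all the inequalities with equality.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the input graph have vertex set $[n]$ and at least one edge, and let $\kappa\geqslant2$. For $\alpha\in[\kappa]$, create a node $\alpha$ whose domain is a copy of $[n]$. For $\alpha<\beta$, create a node $\alpha\beta$ whose domain is a copy of the set of ordered pairs $(u_\alpha,u_\beta)$ of adjacent vertices.

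For each node $\alpha\beta$ and each $\gamma\in\{\alpha,\beta\}$, add a directed 6-cycle on which $\gamma$ and $\alpha\beta$ are opposite. Its other four nodes are new, and their domains are copies of $[n]$. On the arcs of this cycle, the value of an integer is itself and the value of $(u_\alpha,u_\beta)$ is $u_\gamma$.

The underlying graph arises from a bipartite multigraph by replacing each edge with a path of length 3, which gives (N1). Every node and every arc lies on one of the directed 6-cycles. This gives (N2), and also (N3), since the six inequalities of a cycle force a single value. Hence solutions correspond to ordered cliques of size $\kappa$.
\end{proof}

In the next two sections, we fix a network given by Lemma~\ref{lem:network}.

\section{Parameterized hardness on $(2K_2,C_5)$-free graphs}\label{sec:dense}

We start from a complete multipartite graph and replace some of its bicliques by chain graphs. The many remaining bicliques force each color class to lie in at most two parts, and a counting argument does the rest. Other $2K_2$-free constructions have been used for clique-width~\cite{BELL06} and for \textsc{$k$-Coloring}~\cite{R26}.

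\begin{theorem}\label{thm:dense}
On $(2K_2,C_5)$-free graphs, \gr and \bchr are NP-hard and W[1]-hard. More precisely, \textsc{Clique} with parameter $\kappa$ reduces to each of them in polynomial time, with $k=O(\kappa^2)$.
\end{theorem}
\begin{proof}
One graph $G$ serves for both problems. We show that the network has a solution if and only if $\Gamma(G)\geqslant|V(R)|+|E(R)|$, and if and only if $\Gamma_b(G)\geqslant2|E(R)|$.

\paragraph{Construction.}
For each node $i$, create an independent set $V_i$, called a \emph{part}. For every $x\in D_i$ it contains a vertex $x$ and, for every arc $e$ at $i$, two vertices $x^{e,1}$ and $x^{e,2}$. All these vertices have \emph{base} $x$. We write $\bar u$ for the base of $u$. Set $w_e(u)=\delta$ if $u=\bar u^{\,e,\delta}$, and $w_e(u)=0$ otherwise.

If distinct nodes $i,j$ are not joined by an arc, add all edges between $V_i$ and $V_j$. For an arc $e=(i,j)$, make $u\in V_i$ adjacent to $v\in V_j$ if and only if
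\[
3\bar u[e]-w_e(u)+2\;\geqslant\;3\bar v[e]+w_e(v).
\]
This rule compares a number attached to $u$ with a number attached to $v$, so $G[V_i\cup V_j]$ is a chain graph. We will use three further properties.
\begin{enumerate}
\item[(P1)] If $e=(i,j)$ and $u\in V_i$ is adjacent to $v\in V_j$, then $\bar u[e]\geqslant\bar v[e]$.
\item[(P2)] Consider the vertices whose bases belong to a given solution $(x_i)$. Two of them in different parts are adjacent, unless they are $x_i^{e,\delta}$ and $x_j^{e,\delta'}$ with $e=ij$ and $\delta+\delta'\geqslant3$. In that case they are non-adjacent.
\item[(P3)] Let $ij$ be an arc and let $S\subseteq V_i\cup V_j$ be independent. If $u\in V_i$ and $v\in V_j$ both have a neighbor in $S$, then they are adjacent.
\end{enumerate}
Property (P1) follows from the rule, and (P2) from the rule and (N3). If (P3) failed, then $u$, $v$ and their neighbors in $S$ would induce a $2K_2$ in a chain graph.

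The parts met by a non-empty independent set correspond to a clique of $R$. By (N1), this clique is a node or an arc. We call it the \emph{type} of the set.

\paragraph{The graph $G$ is $(2K_2,C_5)$-free.}
Otherwise, some set $Q$ induces a cycle of length 4 or 5 in the complement of $G$. In the complement, the parts are cliques, and edges between parts follow the arcs of $R$. So the nodes whose parts meet $Q$ induce a connected subgraph of $R$ on at most five nodes. By (N1), it is a tree. If it had an internal node $i$, then removing the clique $Q\cap V_i$ would disconnect a chordless cycle, which is impossible. Hence $Q\subseteq V_i\cup V_j$ for an arc $ij$, contradicting Lemma~\ref{lem:chain}.

\paragraph{A solution implies $\Gamma(G)\geqslant|V(R)|+|E(R)|$.}
Use first the classes $\{x_i^{e,2},x_j^{e,2}\}$ for the arcs $e=ij$, and then the classes $\{x_i\}$ for the nodes $i$. By (P2), these sets are independent, and vertices in different classes and different parts are adjacent. Each class of size two has a vertex outside any given part, and the singletons lie in different parts. So we have a Grundy coloring of an induced subgraph.

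\paragraph{$\Gamma(G)\geqslant|V(R)|+|E(R)|$ implies a solution.}
In a Grundy coloring, no two classes have the same type. For a node type, the later class would have no neighbor in the earlier one. For an arc type, (P3) would give an edge inside the later class. So with $|V(R)|+|E(R)|$ colors, every node and every arc is the type of exactly one class.

Pick $z_i$ in the class of type $i$. Let $e=(i,j)$, and let $S$ be the class of type $e$. A vertex of $S\cap V_i$ has no neighbor in the class of type $i$, so $S$ comes before that class. Thus $z_i$ has a neighbor in $S$, and likewise $z_j$ has one. By (P3), $z_iz_j$ is an edge. By (P1), the bases $\bar z_i$ form a solution.

\paragraph{A solution implies $\Gamma_b(G)\geqslant2|E(R)|$.}
For each arc $e=ij$, use the two classes $\{x_i^{e,1},x_j^{e,2}\}$ and $\{x_j^{e,1},x_i^{e,2}\}$. By (P2), they are independent, and $x_i^{e,1}$ is adjacent to every colored vertex outside $V_i$ other than $x_j^{e,2}$. Every class has a vertex outside $V_i$, so $x_i^{e,1}$ can serve as a center.

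\paragraph{$\Gamma_b(G)\geqslant2|E(R)|$ implies a solution.}
Take a $b$-coloring of an induced subgraph with $2|E(R)|$ colors. Suppose that $V_i$ contains at least two centers. None of their classes has type $i$, as the other centers in $V_i$ would have no neighbor in it. No two of their classes have the same type $ij$: the two centers would have incomparable neighborhoods in $V_j$. So in all cases $V_i$ contains at most $\deg(i)$ centers.

The degrees sum to $2|E(R)|$ and are all at least 2. Hence, for each node $i$ and each arc $e$ at $i$, exactly one center $c_{i,e}\in V_i$ has a class of type $e$. For each $i$, choose an outgoing arc $f$ and let $z_i=c_{i,f}$. For an arc $e=(i,j)$, both $z_i$ and $z_j$ are centers different from $c_{j,e}$, because $e$ does not leave $j$. So both have a neighbor in the class of $c_{j,e}$. By (P3) and (P1), the bases $\bar z_i$ form a solution.
\end{proof}

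\section{Parameterized hardness on bipartite graphs}\label{sec:bip}

Fix a proper 2-coloring $\sigma\colon V(R)\to\{0,1\}$. In both reductions of this section, each node $i$ and each arc $e$ at $i$ give a set of \emph{ports}
\[
P_{i,e}=\{p_e(x):x\in D_i\}.
\]
For an arc $e=(i,j)$, $x\in D_i$ and $y\in D_j$, we join $p_e(x)$ to $p_e(y)$ if and only if $x[e]<y[e]$. There are no other edges between ports. Thus $P_{i,e}\cup P_{j,e}$ induces a chain graph, and a choice $(x_i)$ is a solution exactly when the ports $p_e(x_i)$ form an independent set.

\subsection{Grundy Coloring}

As in~\cite{ABKS}, we let a binomial tree select among alternative subtrees. Single chain graphs replace the paths of half-graphs used there.

\begin{theorem}\label{thm:bipgr}
For every $\ell\geqslant2$, \gr is W[1]-hard on the bipartite graphs in which every 2-connected induced subgraph on at most $\ell$ vertices is a chain graph.
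\end{theorem}
\begin{proof}
Let $V(R)=[m]$, let $\Delta$ be the maximum degree of $R$, and set $h=\ell+\Delta+1$ and $q=h+m+4$. We build $G$ in time $2^{O(q)}$ times a polynomial, and ask whether $\Gamma(G)\geqslant q$.

\paragraph{Construction.}
Start from $T_q$. For each node $i$, mark the vertex
\[
g_i=\begin{cases}(q,\,q-1,\,h+2+i,\,h+1)&\text{if }\sigma(i)=0,\\
(q,\,q-1,\,h+2+i,\,h+2,\,h+1)&\text{if }\sigma(i)=1.\end{cases}
\]
Delete the subtree rooted at the child of $g_i$ of rank $h$. In its place, attach a copy $T(x)$ of $T_h$ for each $x\in D_i$, with its root as a child of $g_i$. Vertices of the copies keep their ranks. Assign distinct integers $a_e\in\{\ell+1,\dots,\ell+\Delta\}$ to the arcs $e$ at $i$, and let the port $p_e(x)$ be the leaf $(h,a_e,\ell,\ell-1,\dots,1)$ of $T(x)$. Adding the edges between ports to this tree gives $G$.

The ports of node $i$ have depth $\ell+5+\sigma(i)$, so $G$ is bipartite. Distinct ports are at distance more than $\ell$ in the tree. Hence cycles of length at most $\ell$ use no tree edge. A 2-connected induced subgraph on at most $\ell$ vertices therefore lies in some $P_{i,e}\cup P_{j,e}$, and is a chain graph.

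\paragraph{A solution implies $\Gamma(G)\geqslant q$.}
Delete all copies $T(x)$ except the $T(x_i)$. No edge between ports remains, so what is left is an induced $T_q$.

\paragraph{$\Gamma(G)\geqslant q$ implies a solution.}
Take a Grundy coloring of $G$ that uses color $q$. We first locate this color.

The parent of a port has degree 2, and so has color at most 3. Suppose that a port of $P_{i,e}$ has color at least 7, where $e=ij$. Then colors $4,5,6$ occur in $P_{j,e}$, and consequently colors $4,5$ occur in $P_{i,e}$. A vertex of color 5 on each side, together with a neighbor of color 4 for each, induces a $2K_2$. So ports have color at most $6<q$.

The children of $g_i$ have degree at most $h$, so $g_i$ has color at most $h+3<q$. Every other non-root vertex has degree equal to its rank, and the root has degree $q-1$. Thus color $q$ can only be given to $\rho=(q)$ or to $\rho'=(q,q-1)$. We claim that:
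\begin{quote}
$(\star)$ If $v$ is not a port and its parent has a larger color than $v$, then the color of $v$ is at most its rank.
\end{quote}
We use induction on the rank. The claim is clear if $v$ has color 1. If $v$ is the parent of a port, it has rank 2 and a single child, so its color is at most 2. In the remaining case, $v$ has color $c\geqslant2$ and a child of color $c-1$ that is not a port. By induction, $c-1$ is at most the rank of that child, which is less than the rank of $v$.

Call a non-root vertex \emph{tight} if its color equals its rank and its parent has a larger color. Let $v$ be tight of rank $r$, and neither a port nor a marked vertex. Its $r-1$ children must carry the colors $1,\dots,r-1$, one each. If $v$ is the parent of a port, that port has color 1 and is tight. Otherwise $(\star)$ forces all the children to be tight. If $g_i$ is tight, it has a child of color $h$. By $(\star)$, this child is the root of some $T(x)$, and it is tight.

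If $\rho$ has color $q$, the same argument shows that $\rho'$ is tight, and so are the children of $\rho'$. If $\rho'$ has color $q$, its $q-1$ neighbors have distinct smaller colors. By $(\star)$, its children are again tight. In both cases tightness propagates to every $g_i$, and then to all vertices of one copy $T(x_i)$ for each $i$. All ports $p_e(x_i)$ have color 1, so $(x_i)$ is a solution.
\end{proof}

\subsection{$b$-Chromatic Core}

The selection gadget below follows~\cite{ABKS}, where a large clique is used to forbid colors. We use a crown instead. The new difficulty is to force the two sides of the crown to receive matching colors. We need a counting fact, essentially from~\cite{ABKS}.

\begin{lemma}\label{lem:centers}
Let $X$ be a non-empty set of centers of a $b$-coloring. If some $v\in X$ has at most $r$ neighbors that are not adjacent to all of $X$, then $|X|\leqslant r+1$.
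\end{lemma}
\begin{proof}
For each $u\in X\setminus\{v\}$, the vertex $v$ has a neighbor with the color of $u$. These neighbors are distinct, and each is non-adjacent to the corresponding $u$.
\end{proof}

\begin{theorem}\label{thm:bipb}
\bchr is W[1]-hard on bipartite graphs.
\end{theorem}
\begin{proof}
Let $Z=E(R)\cup\{z_0,z_1\}$, where $z_0,z_1$ are new symbols. Set
\[
N=2|Z|+6|E(R)|+2|V(R)|,\qquad k=2N+|Z|+|V(R)|.
\]
We build a bipartite graph $G$ with sides $0$ and $1$, and ask whether $\Gamma_b(G)\geqslant k$.

\paragraph{Construction.}
For $z\in Z$ and $\tau\in\{0,1\}$, put an \emph{anchor} $d_z^\tau$ on side $\tau$. Join $d_z^0$ to $d_{z'}^1$ whenever $z\neq z'$. To \emph{forbid $z$ at a vertex} means to join that vertex to the anchor of $z$ on the opposite side.

For each $\tau$, put a set $W^\tau$ of $N$ vertices on side $\tau$. Join each $w\in W^\tau$ to its own set $L_w$ of $k-1-|Z|$ new vertices on side $1-\tau$. Forbid every element of $Z$ at $w$ and at all vertices of $L_w$. Then $w$ has degree $k-1$, and the vertices of $L_w$ have degree $|Z|+1<k-1$.

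For each node $i$, put a set $A_i=\{a(x):x\in D_i\}$ on side $\sigma(i)$. On the other side, put a set $B_i$ of $k$ vertices and the ports $P_{i,e}$. Add all edges between $A_i$ and $B_i$, all edges $a(x)p_e(x)$, and the edges between ports. Finally, forbid
\begin{itemize}
\item $z_{\sigma(i)}$ at every vertex of $A_i$;
\item all arcs incident with $i$ at every vertex of $B_i$;
\item $z_{1-\sigma(i)}$, and all arcs incident with $i$ other than $e$, at every vertex of $P_{i,e}$.
\end{itemize}

\paragraph{A solution implies $\Gamma_b(G)\geqslant k$.}
We use the elements of $Z$ as \emph{reserved} colors, together with $2N+|V(R)|$ \emph{free} colors. Give color $z$ to both anchors $d_z^\tau$. Give distinct free colors to the vertices of $W^0\cup W^1$ and the vertices $a(x_i)$. Color $L_w$ with all free colors except that of $w$. Give color $e$ to $p_e(x_i)$. On part of $B_i$, place all colors except that of $a(x_i)$ and the arcs at $i$. Discard the other vertices.

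This coloring is proper. Each $w\in W^0\cup W^1$ and each $a(x_i)$ sees all colors but its own. An anchor $d_z^0$ sees the other reserved colors in the crown. It sees all free colors in $L_w\cup L_{w'}$, for distinct $w,w'\in W^0$. So every color has a center.

\paragraph{$\Gamma_b(G)\geqslant k$ implies a solution.}
Take a $b$-coloring of an induced subgraph with $k$ colors. No $L_w$ contains a center, since the degrees are too small. By Lemma~\ref{lem:centers}, $A_i$ contains at most $\deg(i)+1$ centers and $B_i$ at most one. Each $P_{i,e}$ contains at most two: apply the lemma to a center with the smallest neighborhood among the ports. Counting the anchors as well, the number of centers outside $W^0\cup W^1$ is at most
\[
2|Z|+(2|E(R)|+|V(R)|)+|V(R)|+4|E(R)|=N.
\]
Hence each $W^\tau$ contains at least $k-2N\geqslant2$ centers.

If $w\in W^\tau$ is a center, then all $k$ vertices of its closed neighborhood are colored, with distinct colors. So all anchors are colored, and anchors on the same side have distinct colors. Moreover, $d_z^\tau$ is adjacent to all neighbors of $w$ except $d_z^{1-\tau}$. Its color is therefore that of $w$ or that of $d_z^{1-\tau}$. Two centers in $W^\tau$ have different colors, so $d_z^0$ and $d_z^1$ have the same color. We name this color $z$ and call it reserved. A vertex at which $z$ is forbidden does not have color $z$.

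Let $v$ lie in $B_i$ or in some $P_{i,e}$. Then $v$ is adjacent to no anchor of color $z_{\sigma(i)}$, and this color is forbidden at all its other neighbors. So $v$ is not the center of an unreserved color.

Suppose now that $a(x)\in A_i$ is the center of an unreserved color. For each arc $e$ at $i$, its only neighbor that may have color $e$ is $p_e(x)$. So $p_e(x)$ has color $e$, and $a(x)$ sees unreserved colors only in $B_i$. As $B_i$ is adjacent to all of $A_i$, no other vertex of $A_i$ is the center of an unreserved color.

There are $2N+|V(R)|$ unreserved colors, and at most $2N$ of their centers lie in $W^0\cup W^1$. Therefore every $A_i$ contains such a center $a(x_i)$. For each arc $e=ij$, the ports $p_e(x_i)$ and $p_e(x_j)$ both have color $e$. They are thus non-adjacent, and $(x_i)$ is a solution.
\end{proof}

\section{\gr and \bchr on $H_{t,t}$-free graphs}\label{sec:tract}

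\subsection{FPT algorithm}

Let $F$ be a forest on $p\geqslant2$ vertices with a labeling $\lambda\colon V(F)\to[k]$, where $k\leqslant p$. Let $G^\square$ be the Cartesian product of $G$ and $K_k$. Its vertex set is $U=V(G)\times[k]$. Two pairs $(u,c)$ and $(v,c')$ are adjacent if $c=c'$ and $uv\in E(G)$, or if $c\neq c'$ and $u=v$. The independent sets of $G^\square$ are the partial proper $k$-colorings of $G$.

For a map $\varphi$ from a subset $X$ of $V(F)$ to $V(G)$, let
\[
\widehat\varphi=\{(\varphi(x),\lambda(x)):x\in X\}.
\]
We call $\varphi$ \emph{consistent} if $\widehat\varphi$ is independent in $G^\square$. An \emph{embedding} is a consistent homomorphism from $F$ to $G$. It need not be injective.

\begin{lemma}\label{lem:embed}
Let $k\geqslant2$. We have $\Gamma(G)\geqslant k$ if and only if $T_k$, labeled by rank, has an embedding. Let $S_k$ be the union of $k$ disjoint stars with $k-1$ leaves, where the $c$-th star has label $c$ on its middle vertex and the other labels on its leaves. We have $\Gamma_b(G)\geqslant k$ if and only if $S_k$ has an embedding.
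\end{lemma}
\begin{proof}
An embedding $\varphi$ defines a proper coloring $\widehat\varphi$ of its image. It is a Grundy coloring for $T_k$ and a $b$-coloring for $S_k$. Conversely, given a Grundy coloring, map the root of $T_k$ to a vertex of color $k$. Going down the tree, map each vertex of rank $r$ to a neighbor of color $r$ of the image of its parent. Given a $b$-coloring, map each star to a center and to neighbors of the required colors.
\end{proof}

\begin{lemma}\label{lem:product}
If $L\geqslant3$ and $G^\square$ has a semi-ladder of length $k^2L$, then $G$ has one of length $L$.
\end{lemma}
\begin{proof}
Keep $L$ pairs of the form $((a_i,c),(b_i,c'))$ with $c$ and $c'$ fixed. If $c\neq c'$, then $b_2=a_1=b_3=a_2$. This makes the second pair adjacent, a contradiction. So $c=c'$, and the pairs $(a_i,b_i)$ form a semi-ladder in $G$.
\end{proof}

Let $\cA\subseteq\cB$ be families of consistent maps with the same non-empty domain $X$. We say that $\cA$ \emph{represents} $\cB$ if the following holds for all $Q\subseteq U$ with $|Q|\leqslant p-|X|$: if $\widehat\varphi$ is anticomplete to $Q$ for some $\varphi\in\cB$, then the same is true for some $\varphi\in\cA$.

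We compute representatives with a search tree in the manner of Monien~\cite{M85}. Its depth is bounded through chains of common neighborhoods, whose relation to semi-ladders also underlies~\cite{G23}. Throughout, $n=|V(G)|$.

\begin{lemma}\label{lem:prune}
Let $L\geqslant1$ and $M=p^{2pL}$. Given $\cB$, in time $p^{O(1)}M(n^2+|\cB|)$ one can either compute a family of at most $M$ maps that represents $\cB$, or correctly report that $G^\square$ has a semi-ladder of length $L$.
\end{lemma}
\begin{proof}
Neighborhoods are taken in $G^\square$. Each node of the search tree carries a tuple $(Y_1,\dots,Y_p)$ of subsets of $U$, and the root carries $(U,\dots,U)$. A map $\varphi$ is \emph{blocked} at a node if $Y_j\subseteq N(a)$ for some $a\in\widehat\varphi$ and some $j$.

If all maps of $\cB$ are blocked, the node is a leaf. Otherwise, select an unblocked $\varphi\in\cB$. For each $a\in\widehat\varphi$ and each $j\in[p]$, create a child by replacing $Y_j$ with $Y_j\cap N(a)$. This is a proper subset of $Y_j$, since $\varphi$ is unblocked. Let $\cA$ be the set of all selected maps.

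Suppose that one coordinate shrinks $L$ times along a branch, through the vertices $a_1,\dots,a_L$. Let $b_i$ be a vertex lost at the $i$-th of these steps. It is adjacent to $a_1,\dots,a_{i-1}$ and not to $a_i$. So we have a semi-ladder of length $L$, and we stop. If this never happens, the tree has depth at most $p(L-1)$ and every node has at most $p^2$ children. Hence it has at most $M$ nodes. At each node, we find the vertices $a$ with $Y_j\subseteq N(a)$ for some $j$ and then scan $\cB$. This takes time $p^{O(1)}(n^2+|\cB|)$.

It remains to show that $\cA$ represents $\cB$. Let $|Q|\leqslant p$, and let $\varphi^*\in\cB$ be such that $\widehat{\varphi^*}$ is anticomplete to $Q$. No map is blocked at the root, because $a\notin N(a)$. So $\cA$ is non-empty, which settles the case $Q=\emptyset$. Otherwise, list $Q$ as $q_1,\dots,q_p$, with repetitions if needed.

We walk down from the root, maintaining $q_j\in Y_j$ for all $j$. At a node with this property $\varphi^*$ is unblocked, so some map $\varphi$ was selected there. If $\widehat\varphi$ is anticomplete to $Q$, we are done. If not, some $a\in\widehat\varphi$ is adjacent to some $q_j$, and we move to the child given by $a$ and $j$. The tree is finite, so the walk ends with a suitable map.
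\end{proof}

\begin{proposition}\label{prop:dp}
In time $p^{O(pL)}n^3$, one can either decide whether $(F,\lambda)$ has an embedding in $G$, or correctly report that $G^\square$ has a semi-ladder of length $L$.
\end{proposition}
\begin{proof}
Representation is transitive. It is also preserved by taking unions of families with the same domain. For families $\cB,\cB'$ with disjoint domains $X,X'$, define
\[
\cB\otimes\cB'=\{\varphi\cup\varphi':\ \varphi\in\cB,\ \varphi'\in\cB',\ \widehat\varphi\text{ is anticomplete to }\widehat{\varphi'}\}.
\]
If $\cA$ represents $\cB$ and $\cA'$ represents $\cB'$, then $\cA\otimes\cA'$ represents $\cB\otimes\cB'$. Indeed, let $|Q|\leqslant p-|X|-|X'|$, and let $\varphi\cup\varphi'\in\cB\otimes\cB'$ be such that $\widehat\varphi\cup\widehat{\varphi'}$ is anticomplete to $Q$. First find $\psi\in\cA$ with $\widehat\psi$ anticomplete to $Q\cup\widehat{\varphi'}$. Then find $\psi'\in\cA'$ with $\widehat{\psi'}$ anticomplete to $Q\cup\widehat\psi$. The map $\psi\cup\psi'$ is as required.

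Root each component of $F$. Let $\cE(x,v)$ be the family of embeddings of the subtree rooted at $x$ that send $x$ to $v$. Then
\[
\cE(x,v)=\{x\mapsto v\}\otimes\bigotimes_{y\text{ child of }x}\ \Bigl(\ \bigcup_{u\in N_G(v)}\cE(y,u)\Bigr).
\]
The family of all embeddings of $F$ is the product, over the roots $x$, of $\bigcup_{v\in V(G)}\cE(x,v)$.

Evaluate these expressions from the leaves up. Apply Lemma~\ref{lem:prune} after each union and after each binary product, and stop if it reports a semi-ladder. There are $O(pn)$ calls, each on at most $\max(nM,M^2)$ maps. The final family represents the family of all embeddings. Taking $Q=\emptyset$, it is non-empty exactly when an embedding exists.
\end{proof}

\begin{theorem}\label{thm:fpt}
On $H_{t,t}$-free graphs, \gr can be solved in time $2^{O(2^kk^{t+4})}n^3$, and \bchr in time $2^{O(k^{t+5}\log k)}n^3$.
\end{theorem}
\begin{proof}
We may assume $k,t\geqslant2$. For \gr, compute any first-fit coloring. For \bchr, compute a $b$-coloring of $G$ as in~\cite{IM99}. That is, start from a proper coloring and, while some class has no vertex seeing all other colors, move each of its vertices to another class in which it has no neighbor. Both computations take time $O(n^3)$.

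If the resulting coloring has at least $k$ colors, answer yes. Otherwise $G$ is $k$-colorable. Apply Proposition~\ref{prop:dp} with $L=k^{t+3}$ to the forest of Lemma~\ref{lem:embed}, which has $p=2^{k-1}$ or $p=k^2$ vertices. If it decides whether an embedding exists, return its answer. If it reports a semi-ladder, then $G$ has an induced crown of height $k$, by Lemmas~\ref{lem:product} and~\ref{lem:crown}, and we answer yes.
\end{proof}

\subsection{Polynomial kernel on $(P_4+sK_1)$-free graphs}

Large twin-free graphs contain a large matching, crown or half-graph as a bipartite pattern~\cite{DOOV96}, with polynomial bounds when the VC-dimension is bounded~\cite{H25}. We prove directly a variant for $(P_4+sK_1)$-free graphs in which the matching cannot occur.

We use two classical facts~\cite{CLS81}: a $P_4$-free graph with at least two vertices has a pair of twins, and it or its complement is disconnected. We also use the Sauer--Shelah lemma~\cite{Sa72}: a family of subsets of $X$ that shatters no set of size $d+1$ has at most $(|X|+1)^d$ members.

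\begin{lemma}\label{lem:twinfree}
Let $s\geqslant1$ and $L\geqslant2$. Let $G$ be $(P_4+sK_1)$-free and $k$-colorable, with no twins and no semi-ladder of length $L$. Then $|V(G)|\leqslant k\,(2k(s+1)L)^{s+1}$.
\end{lemma}
\begin{proof}
We start with two observations.
\begin{enumerate}
\item[(O1)] At most $s-1$ vertices of an independent set have no neighbor in a given induced $P_4$.
\item[(O2)] Let $(a_1,b_1),\dots,(a_m,b_m)$ be non-adjacent pairs such that each $a_i$ is non-adjacent to $b_j$ for at most $s$ indices $j\neq i$. Then $m<(s+1)L$.
\end{enumerate}
The first restates $(P_4+sK_1)$-freeness. For the second, repeatedly pick a remaining index $i$, and discard it together with all $j$ such that $a_ib_j$ is not an edge. The picked pairs form a semi-ladder of length at least $m/(s+1)$.

\paragraph{Induced matchings have fewer than $(s+1)L$ edges.}
Let $e_1,\dots,e_m$ be an induced matching. We may assume $m\geqslant s+2$. For each $i$, delete from $G$ the closed neighborhoods of the endpoints of all $e_j$ with $j\neq i$. Let $M_i$ be the vertex set of the component containing $e_i$.

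For $i\neq j$, the set $M_i\cup M_j$ is anticomplete to $s$ other edges of the matching. By (O1), it induces a $P_4$-free graph. If this graph were connected, its complement would be disconnected. The four endpoints of $e_i$ and $e_j$ lie in one component of the complement, so some vertex of $M_i\cup M_j$ would be adjacent to all four. This contradicts the definition of $M_i$ or $M_j$. Hence the sets $M_i$ are pairwise disjoint and anticomplete.

The graph $G[M_i]$ has a pair of twins, and they are not twins in $G$. So some $x_i\notin M_i$ has both a neighbor and a non-neighbor in $M_i$. By connectivity, $M_i$ contains an edge $u_iv_i$ such that $x_i$ is adjacent to $u_i$ and not to $v_i$. As $x_i$ is outside $M_i$ and has a neighbor in it, $x_i$ is adjacent to an endpoint $w$ of some $e_{j_0}$ with $j_0\neq i$. Then $v_iu_ix_iw$ is an induced $P_4$. By (O1), $x_i$ is adjacent to all but at most $s-1$ of the $v_j$ with $j\notin\{i,j_0\}$. Applying (O2) to the pairs $(x_i,v_i)$ gives $m<(s+1)L$.

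\paragraph{Each color class is distinguished by few vertices.}
Let $I$ be a color class of a proper $k$-coloring. Since $G$ has no twins, we can choose an inclusion-minimal $X\subseteq V(G)\setminus I$ in which the vertices of $I$ have pairwise distinct neighborhoods. Let $X'$ be the intersection of $X$ with a color class. By minimality, for each $x\in X'$ there are $u_x,v_x\in I$ with the same neighbors in $X\setminus\{x\}$, such that $x$ is adjacent to $u_x$ and not to $v_x$.

The edges $xu_x$ for which $u_x$ has no other neighbor in $X'$ form an induced matching. So there are fewer than $(s+1)L$ of them. For every other $x\in X'$, some $x'\in X'\setminus\{x\}$ is adjacent to $u_x$ and $v_x$, and $xu_xx'v_x$ is an induced $P_4$. A vertex of $X'\setminus\{x\}$ that is non-adjacent to $v_x$ has no neighbor in this path. By (O1), there are at most $s-1$ such vertices. Applying (O2) to the pairs $(v_x,x)$ shows that fewer than $(s+1)L$ vertices $x$ are of this second kind. Summing over the color classes, $|X|<2k(s+1)L$.

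\paragraph{Each color class is small.}
Suppose that the neighborhoods of the vertices of $I$ shatter a set $Y\subseteq X$ of size $s+2$. Take distinct $x,y\in Y$, and take $a,b,c\in I$ whose neighborhoods in $Y$ are $\{x\}$, $\{x,y\}$ and $\{y\}$. One of $axby$ and $axyc$ is an induced $P_4$. At least $2^s\geqslant s$ vertices of $I$ are adjacent to neither $x$ nor $y$, contradicting (O1). By the Sauer--Shelah lemma, $|I|\leqslant(|X|+1)^{s+1}\leqslant(2k(s+1)L)^{s+1}$.
\end{proof}

The reduction rule below is a simple case of the known behavior of Grundy colorings on modules; see~\cite{AL12}.

\begin{theorem}\label{thm:kernel}
For every fixed $s\geqslant1$, \gr on $(P_4+sK_1)$-free graphs has a kernel with $k^{O(s^2)}$ vertices. The kernel is an induced subgraph of the input or a trivial yes-instance.
\end{theorem}
\begin{proof}
Assume $k\geqslant2$. Run first-fit, and answer yes if it uses at least $k$ colors. Otherwise $G$ is $k$-colorable. Let $G^*$ be the subgraph induced by one vertex from each class of true twins. It has no true twins. If it has non-adjacent twins, their classes $K$ and $K'$ are anticomplete cliques, and all vertices of $K\cup K'$ have the same neighbors outside $K\cup K'$. Say $|K|\leqslant|K'|$. We delete $K$.

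To see that $\Gamma(G)$ is unchanged, take a Grundy coloring of $G$, and let $C$ be the set of colors used on $K\cup K'$. No color of $C$ occurs on a neighbor of $K\cup K'$. So a vertex of $K\cup K'$ with the largest color of $C$ sees the other colors of $C$ in its own clique, and $|C|\leqslant|K'|$. Give the colors of $C$ to $|C|$ vertices of $K'$, and uncolor the rest of $K\cup K'$. This is a Grundy coloring of an induced subgraph of $G-K$ with the same colors.

Repeat this rule until $G^*$ has no twins. By Lemma~\ref{lem:chain}, $G^*$ is $H_{t,t}$-free for $t=s+4$. Let $L=k^{s+5}$. If $G^*$ exceeds the bound of Lemma~\ref{lem:twinfree}, it has a semi-ladder of length $L$. It then has an induced crown of height $k$ by Lemma~\ref{lem:crown}, and we answer yes. Otherwise we output $G$, which has at most $k|V(G^*)|$ vertices.
\end{proof}

\section{The classification}\label{sec:class}

\begin{theorem}\label{thm:main}
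Let $H$ be a graph. On $H$-free graphs, \gr and \bchr are fixed-parameter tractable if $H$ is an induced subgraph of a half-graph. Otherwise both are W[1]-complete.
\end{theorem}
\begin{proof}
If $H$ is an induced subgraph of $H_{t,t}$, then $H$-free graphs are $H_{t,t}$-free, and Theorem~\ref{thm:fpt} applies. Otherwise $H$ contains an induced $2K_2$, $C_5$ or $K_3$, by Lemma~\ref{lem:chain}. In the first two cases, the instances of Theorem~\ref{thm:dense} are $H$-free. In the third case, so are those of Theorems~\ref{thm:bipgr} and~\ref{thm:bipb}.
\end{proof}

\begin{theorem}\label{thm:levels}
Let $H$ be a graph, and consider \gr on $H$-free graphs.
\begin{enumerate}
\item[(i)] If $H$ is an induced subgraph of $P_4$, the problem is polynomial-time solvable. Otherwise it is NP-complete.
\item[(ii)] If $H$ is an induced subgraph of $P_4+sK_1$ for some $s$, the problem has a polynomial kernel. Otherwise it has none, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
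\end{enumerate}
\end{theorem}
\begin{proof}
(i) On $P_4$-free graphs, the Grundy number equals the clique number~\cite{CS79}, which is computable in polynomial time~\cite{CLS81}. If $H$ contains a triangle, we use NP-hardness on bipartite graphs~\cite{HS13}. If it contains a longer induced cycle, we use NP-hardness on chordal graphs~\cite{S12}. A forest that is not an induced subgraph of $P_4$ contains an induced $3K_1$ or $2K_2$. The first case follows from NP-hardness on complements of bipartite graphs~\cite{Z05}, and the second from Theorem~\ref{thm:dense}.

(ii) The positive part is Theorem~\ref{thm:kernel}. For the negative part, recall that an NP-hard problem with an OR-composition has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite[Chapter~15]{C15}. The Grundy number of a disjoint union is the maximum over its components. So disjoint union is an OR-composition of instances with the same $k$.

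This rules out polynomial kernels on bipartite graphs, on chordal graphs, and on disjoint unions of complements of bipartite graphs, which are claw-free. It therefore settles every $H$ that contains a cycle or an induced claw. Any remaining $H$ is a disjoint union of paths that is not an induced subgraph of any $P_4+sK_1$. So it contains an induced $2K_2$. By Theorem~\ref{thm:dense}, a polynomial kernel would then give a polynomial compression of \textsc{Clique} parameterized by the solution size. That problem also OR-composes by disjoint union.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $\mathcal C$ be a class of graphs.
\begin{enumerate}
\item[(a)] Suppose that $\mathcal C$ is closed under subgraphs. Then \gr and \bchr are FPT on $\mathcal C$ if $\mathcal C$ excludes a half-graph, and W[1]-hard otherwise.
\item[(b)] Suppose that $\mathcal C$ is defined by finitely many forbidden induced subgraphs, all 2-connected. Then \gr is FPT on $\mathcal C$ if $\mathcal C$ excludes a half-graph, and W[1]-hard otherwise.
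\end{enumerate}
\end{corollary}
\begin{proof}
Both classes are closed under induced subgraphs, so tractability follows from Theorem~\ref{thm:fpt}. Suppose that $\mathcal C$ contains all half-graphs. In (a), it then contains all bipartite graphs, and Theorems~\ref{thm:bipgr} and~\ref{thm:bipb} apply. In (b), no forbidden graph is a chain graph, by Lemma~\ref{lem:chain}. So Theorem~\ref{thm:bipgr} applies, with $\ell$ at least the order of every forbidden graph.
\end{proof}

\end{document}
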